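\documentclass[12pt,aps,amsmath,amssymb]{revtex4}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum Statistical Transition in the Ideal Gas of Fermion Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermion pairs correlated only by the Pauli principle give a continuous
family of quantum statistics with explicit wave functions, running from
Fermi-Dirac to Bose-Einstein in any dimension. I prove that this family
contains a phase transition. If the thermal state of one pair is
separable, the gas is exactly of Fermi type and condenses at no density.
For pairs in a Gaussian bound state in three or more dimensions, it has
off-diagonal long-range order in the thermodynamic limit at every
density, once the temperature is low enough. The critical fugacity and
the equation of state are found exactly in the low-temperature limit.
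\end{abstract}

\maketitle

Identical fermions exclude one another from a quantum state, and
identical bosons gather in it. On cooling, an ideal Fermi gas therefore
becomes degenerate smoothly, whereas an ideal Bose gas in three
dimensions condenses at a sharp temperature. A bound pair of fermions
has something of both characters, and the BCS-BEC crossover leads
continuously from large overlapping pairs to small molecules~\cite{NSR}.

Wang~\cite{Wang} considered an \emph{ideal process} in which each fermion
is bound to one partner and no force acts between pairs. He suggested
that such pairs pass through a continuous family of statistics. To
describe it he postulated a maximal occupation number $\eta$ for each
level, which gives Gentile's distribution~\cite{Gentile}, and he noted
that he had no wave function for it. A finite cap also rules out
condensation at every intermediate point.

Other generalized statistics, such as quons~\cite{Greenberg} and
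$R$-paraparticles~\cite{WH}, have wave functions, but they are obtained
by changing the exchange rules. For pairs of ordinary fermions,
entanglement is known to control the bosonic character of many pairs
sharing one pure pair state~\cite{Law,COW,TBM}. Compositeness corrections
to condensation were studied in Refs.~\cite{AMK,Lee}, and the partition
function was expanded in fermion exchanges in Ref.~\cite{SCC}, where the
critical parameters were left open. Condensation in the thermodynamic
limit has recently been proved for dilute hard spheres~\cite{OAI}, but
these are elementary bosons.

Here I construct the ideal process with its wave functions and keep the
Pauli principle to all orders. Results (I) and (II) below compare the gas
with fermions and with bosons, for an arbitrary pair. Results (III) and
(IV) give the equation of state and prove condensation for Gaussian
pairs. To my knowledge, neither the criterion (I) nor condensation in
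the thermodynamic limit has been proved before for a thermal gas of
composite bosons.

A pair wave function $\Phi$ is a Hilbert-Schmidt matrix, created by
$B^\dagger(\Phi)=\sum_{ij}\Phi_{ij}c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}$.
One isolated pair is described by the trace-class operator
$\tau=\sum_l t_l|\Phi_l\rangle\langle\Phi_l|$, with
$t_l=e^{-\beta\varepsilon_l}$ and $\beta=1/k_BT$. The $\Phi_l$ are
orthogonal with norm at most one, and the lowest $\varepsilon_l$ is zero.
Put $B_l^\dagger=B^\dagger(\Phi_l)$ and $z=e^{\beta\mu}$. I define the
wave functions and the state of the ideal process by
\begin{equation}\label{state}
\Psi_{l_1\dots l_N}=B^\dagger_{l_1}\cdots B^\dagger_{l_N}|0\rangle,\qquad
\rho=\frac1Z\sum_{N\ge0}\frac{z^N}{N!}\sum_{l_1,\dots,l_N}
t_{l_1}\cdots t_{l_N}|\Psi_{l_1\dots l_N}\rangle\langle\Psi_{l_1\dots l_N}|,
\end{equation}
with $\Tr\rho=1$. If the $B_l$ were elementary bosons, this would be the
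ideal Bose gas. The $N$-pair part of $Z\rho$ is
$z^NN!\,\mathcal A\tau^{\otimes N}\mathcal A$, where $\mathcal A$
antisymmetrizes each species. So the pairs are independent except for
antisymmetry, and any decomposition of $\tau$ into rank-one terms may be
used in Eq.~(\ref{state}). The occupation numbers, which sum to
$\av N$, and Yang's measure of condensation~\cite{Yang} are
\begin{equation}
n_l=t_l\frac{\partial\ln Z}{\partial t_l}=zt_l\av{B_lB_l^\dagger},\qquad
\lambda=\sup_{\|\Phi\|_2=1}\av{B^\dagger(\Phi)B(\Phi)}.
\end{equation}

The state is also an average of BCS states. Let $\xi_l$ be independent
standard complex Gaussians and $G=\sum_l(zt_l)^{1/2}\xi_l\Phi_l$. Wick's
theorem gives
\begin{equation}\label{gauss}
Z\rho=\mathrm E\,|\psi_G\rangle\langle\psi_G|,\qquad
\psi_G=e^{B^\dagger(G)}|0\rangle,\qquad
F:=\|\psi_G\|^2=\det(1+GG^\dagger).
\end{equation}
For a projector $Q$ of rank $r$, Fischer's inequality gives
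$F\le(1+\|G\|_2^2)^r\exp\|(1-Q)G\|_2^2$. The mean of the exponent can be
made arbitrarily small, uniformly near a given $\tau$. Hence $Z$ is
finite for all $z$, and $Z$ and $\rho$ are continuous in $\tau$ in trace
norm. I write $\mathrm E_F$ for the Gaussian average weighted by $F/Z$.

Two general conclusions follow. Call $\tau$ separable if it is a
trace-norm limit of finite sums
$\sum_i|f_i\otimes f_i'\rangle\langle f_i\otimes f_i'|$.

\medskip\noindent
(I) \emph{If $\tau$ is separable, then $\lambda\le1$ for every $z>0$.
Moreover there are $x_j\ge0$, independent of $z$, with
$\sum_jx_j=\Tr\tau$ and}
\begin{equation}\label{FD}
Z=\prod_j(1+zx_j),\qquad \av N=\sum_j\frac1{(zx_j)^{-1}+1}.
\end{equation}

\noindent
(II) \emph{For every $\tau$ and every $z<1$,}
\begin{equation}\label{BE}
n_l\le\frac1{e^{\beta(\varepsilon_l-\mu)}-1},\qquad \lambda\le\frac1{1-z}.
\end{equation}

Thus unentangled pairs obey the Pauli principle as pairs, and they follow
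the Fermi-Dirac law with temperature-dependent effective levels.

To prove (I), take a finite sum first. Each wave function is then a
product of two Slater determinants. In such a state
$\av{B^\dagger B}=\av{\Phi|\gamma_\uparrow\otimes\gamma_\downarrow|\Phi}\le1$,
where $\gamma_\uparrow,\gamma_\downarrow$ are the one-body density
matrices. Also $Z=\sum_Sz^{|S|}\det A_S\det A'_S$, where $A,A'$ are the
Gram matrices of the $f_i$ and the $f_i'$, and $S$ labels principal
submatrices. Borcea and Br\"and\'en~\cite{BB} proved that
$\sum_S\det(zA_S)\det(-C_{S^c})$ has only real zeros when $A\ge0$ and $C$
is Hermitian. Take $C=(A'+\epsilon)^{-1}$, use Jacobi's identity for
complementary minors, and let $\epsilon\to0$. The zeros of $Z$ are then
real, and hence negative. Hadamard's inequality for $\det A_S'$ gives
$Z\le\det(1+z\Tr_\downarrow\tau)$ for $z>0$. Both bounds survive limits
in $\tau$. By Laguerre's theorem, a locally uniform limit of these
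polynomials has the form $e^{cz}\prod_j(1+zx_j)$, and $c=0$ because
$\ln Z=o(z)$. This proves (I).

For (II), differentiate $F(G+\zeta K)$ at $\zeta=0$:
\begin{equation}\label{hess}
\begin{split}
\partial_\zeta\partial_{\bar\zeta}\ln F&=
\Tr\big[K^\dagger(1+GG^\dagger)^{-1}K(1+G^\dagger G)^{-1}\big],\\
\partial_\zeta^2\ln F&=-\Tr\big[\big((1+GG^\dagger)^{-1}KG^\dagger\big)^2\big].
\end{split}
\end{equation}
In bases where $G=\operatorname{diag}(s_i)$, the real second derivative
along $K$ therefore has modulus at most
\begin{equation}\label{hess2}
2\sum_{ij}|K_{ij}|^2\frac{1+s_is_j}{(1+s_i^2)(1+s_j^2)}\le2\|K\|_2^2 .
\end{equation}
By monotone convergence we may keep finitely many $l$. The Hessian of
$|\xi|^2-\ln F$ is at least $H=2\operatorname{diag}(1-zt_l)$. The
Brascamp-Lieb inequality~\cite{BL} then gives
$\operatorname{Var}_Fu\le\mathrm E_F(\nabla u\cdot H^{-1}\nabla u)$ for
real $u$. Since $\mathrm E_F\xi_l=0$ by phase symmetry, we get
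$\mathrm E_F|\xi_l|^2\le(1-zt_l)^{-1}$. Gaussian integration by parts gives
\begin{equation}\label{parts}
\mathrm E_F|\xi_l|^2=1+zt_l\av{B_lB_l^\dagger},
\end{equation}
which yields the first bound. For a unit vector $\Phi$, Wick's theorem in
the normalized state $\psi_G$ gives $\av{B^\dagger B}_G\le1+|u|^2$, where
$u=\av{B^\dagger(\Phi)}_G=\partial_\zeta\ln F(G+\zeta\Phi)$. By
Eq.~(\ref{hess2}), the real and imaginary parts of $u$ are
$\sqrt z$-Lipschitz in $\xi$, and they have mean zero. Hence
$\mathrm E_F|u|^2\le z/(1-z)$, which proves (II).

As the main example, take free pairs of mass $M$ on a $d$-dimensional
torus of volume $V=L^d$, with $\hbar=1$. The constituents have equal
masses and are bound in a fixed Gaussian state of size $a$. In momentum
space,
\begin{equation}\label{model}
\Phi_P(k,k')=\frac{\delta_{k+k',P}}{\sqrt{\mathcal N}}\,e^{-a^2|k-k'|^2/4},
\qquad \mathcal N=\sum_ke^{-2a^2k^2},\qquad t_P=e^{-\ell^2P^2/2},
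\end{equation}
where $\ell=\sqrt{\beta/M}$. Poisson summation shows that
$\|\Phi_P\|_2\le1$, and that $\|\Phi_P\|_2\to1$ uniformly in $P$ as
$L/a\to\infty$. The place of Wang's parameter is taken by the number of
pair volumes in a thermal volume,
\begin{equation}
\eta=(\ell/a)^d\in(0,\infty).
\end{equation}

At fixed $L$ and $\ell$, the two ends of this family are
\begin{equation}\label{ends}
Z\to\prod_k(1+zt_{2k})\quad(\eta\to0),\qquad
Z\to\prod_P(1-zt_P)^{-1}\quad(\eta\to\infty,\ z<1).
\end{equation}
The first limit holds because
$\tau\to\sum_kt_{2k}|k,k\rangle\langle k,k|$. For the second, each
$\Phi_P$ has operator norm at most $\mathcal N^{-1/2}\to0$. So $F$ tends
to $\exp\sum_Pzt_P|\xi_P|^2$, which also dominates it.

The operator $\tau$ is separable exactly when $\eta\le1$. Indeed, let
$f(k)=e^{-a^2|k-p|^2/2-ikR}$. Integrating
$|f\otimes f\rangle\langle f\otimes f|$ over $R$ gives a multiple of
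$\sum_Pe^{-a^2|P-2p|^2/2}|\Phi_P\rangle\langle\Phi_P|$. If $\ell\le a$, a
Gaussian average over $2p$ with variance $\ell^{-2}-a^{-2}$ gives a
multiple of $\tau$. Conversely, a separable $\tau$ satisfies Peres's
condition~\cite{Peres}
\[
|\av{k,-k|\tau|0,0}|^2\le\av{k,0|\tau|k,0}\av{0,-k|\tau|0,-k}.
\]
This reads $e^{-2a^2k^2}\le e^{-(\ell^2+a^2)k^2}$ and forces $\ell\le a$.

Thus (I) holds throughout $\eta\le1$. Since $\Tr\tau=O(V)$,
Eq.~(\ref{FD}) and Montel's theorem show that every thermodynamic limit
of the pressure is then analytic for all $z>0$.

On the other side, the equation of state can be found exactly. Define
\[
I(b)=\int\frac{d^dk}{(2\pi)^d}\ln(1+be^{-2k^2}).
\]
Let $b_z$ solve $zI'(b_z)=I'(0)$ for $z>1$, and put $b_z=0$ for $z\le1$.

\medskip\noindent
(III) \emph{In every dimension, as $L\to\infty$ (upper or lower limit)
and then $\eta\to\infty$,}
\begin{equation}\label{eos}
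\frac{a^d}V\ln Z\to I(b_z)-\frac{b_zI'(0)}z,\qquad
\frac{a^d}V\av N\to\int\frac{d^dk}{(2\pi)^d}\,
\frac{b_ze^{-2k^2}}{1+b_ze^{-2k^2}}.
\end{equation}

The limiting density increases continuously from $0$ to $\infty$ as $z$
runs over $(1,\infty)$. It covers both dilute molecules and strongly
overlapping pairs.

For the proof set $a=1$ and $y_k=be^{-2k^2}$, and note that
$\mathcal N/V\to I'(0)$. Keeping only $P=0$ in Eq.~(\ref{state}) gives
\[
Z\ge\int_0^\infty e^{-s}\prod_k\big(1+zse^{-2k^2}/\mathcal N\big)\,ds
\ge e^{-\mathcal Nb/z}\prod_k(1+y_k).
\]
With $b=b_z$ this is the lower bound. For the upper bound take $b>b_z$.
Use Hadamard's inequality $F\le\prod_k[1+(GG^\dagger)_{kk}]$ and replace
the logarithm of each factor by its tangent at $y_k$. The Gaussian
integral gives
\[
Z\le\prod_k(1+y_k)e^{-y_k/(1+y_k)}\prod_P\frac1{1-zt_Ps_P},\qquad
s_P=\frac{e^{-P^2/2}}{\mathcal N}\sum_k\frac{e^{-2k^2}\cosh(2k\cdot P)}{1+y_k},
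\]
provided $zt_Ps_P<1$. Writing $\cosh=1+(\cosh-1)$ shows that
\[
s_P\le s_0+\|\Phi_P\|_2^2-e^{-P^2/2}\le s_0+P^2/2 .
\]
For large $L$ we have $zs_0\le\theta$ for some $\theta<1$, because
$s_0\to I'(b)/I'(0)$. Hence $zt_Ps_P\le\theta e^{-\ell^2P^2/4}$ once
$\ell^2\ge2z/\theta$. It follows that
$\limsup V^{-1}\ln Z\le I(b)-bI'(b)+O(\ell^{-d})$. Now let
$\ell\to\infty$ and $b\downarrow b_z$. The density follows by
differentiation, since $\ln Z$ is convex in $\ln z$ and the limit is
differentiable. This proves (III).

The key result is that the gas condenses at finite $\eta$.

\medskip\noindent
(IV) \emph{Let $d\ge3$, and let $J\subset(1,\infty)$ be a compact
interval. There are $\eta_0,c,c'>0$, depending only on $d$ and $J$, such
that for $\eta\ge\eta_0$, all sufficiently large $L$ and all $z\in J$,}
\begin{equation}\label{odlro}
\av{B_0^\dagger B_0}\ge cV/a^d\ge c'\av N .
\end{equation}

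Together with (II), this shows that the critical fugacity tends to $1$ as
$\eta\to\infty$. Now fix $a$ and any mean density $n>0$. By (III), the
fugacity that gives $\av N=nV$ stays in a fixed interval $J$ for small
$T$ and large $L$. So there is a positive temperature below which the gas
is condensed, and by (I) it is not condensed when $\ell\le a$. If $T_c$
is the largest temperature below which the gas is always condensed, then,
restoring $\hbar$,
\begin{equation}\label{Tc}
0<k_BT_c(n)\le\frac{\hbar^2}{Ma^2}\qquad\text{for every }n>0 .
\end{equation}

The proof of (IV) has four steps. The last is the reassignment argument
of Peres and Sly~\cite{PS}, with the unpredictable paths of
Ref.~\cite{BPP} tied at both ends as in Ref.~\cite{AMMSS}. The scheme of
bounding a density matrix by an overlap of conditional laws, and
controlling that overlap by such paths and a joint bound on defective
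cells, is that of Ref.~\cite{OAI}. The new work lies in removing the
fermion signs and in controlling the local density under Pauli blocking.

Choose the unit of length so that $\ell^2-a^2=4$. Large $\eta$ then means
small $a$, and I assume $a\le1$ and $L$ large. Constants $c,C>0$ depend
only on $d$ and $J$. Let $g_t$ be the centered Gaussian density with
variance $t$ per coordinate, periodized when its argument lies on the
torus.

The first step is a representation without signs. Put
$u_R(x)=g_{a^2}(x-R)$, $\nu=1/g_{4a^2}(0)=V/\mathcal N$ and
\[
A^\dagger(w)=\nu^{1/2}\int g_2(w-R)\,B^\dagger(u_R\otimes u_R)\,dR .
\]
Fourier transformation gives
$V^{-1/2}\int e^{iPw}A^\dagger(w)\,dw=t_P^{1/2}B_P^\dagger$. So the sums
over $l$ in Eq.~(\ref{state}) may be replaced by integrals over points
$w$, with $A^\dagger(w)$ in place of $t_l^{1/2}B_l^\dagger$. In
particular,
\begin{equation}\label{zero}
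\Gamma(x,y):=z\av{A(y)A^\dagger(x)}\quad\text{satisfies}\quad
\frac1V\iint\Gamma(x,y)\,dx\,dy=z\av{B_0B_0^\dagger}.
\end{equation}
The two species contribute the same real determinant, as in Lieb's spin
reflection positivity~\cite{Lieb}. For lists $W=(w_i)$ and $W'=(w'_i)$ of
$N$ points,
\begin{equation}\label{overlap}
O(W',W):=\langle0|\prod_iA(w_i')\prod_iA^\dagger(w_i)|0\rangle
=\int\mathcal M\prod_ig_2(w_i-R_i)\,g_2(w_i'-R_i')\,dR\,dR',
\end{equation}
where $\mathcal M=\nu^N[\det g_{2a^2}(R_i-R_j')]^2\ge0$. This weight is
invariant under separate permutations of $R$ and of $R'$, and under
$R\leftrightarrow R'$.

Write $g_2=g_1*g_1$. Then $Z=\sum_N(z^N/N!)\int O(W,W)\,dW$ normalizes a
probability law $\mathbb P$, with expectation $\mathbb E$, on families of
paths $R_i\to v_i\to w_i\to v_i'\to R_i'$. Lift the paths to
$\mathbb R^d$ by expanding the periodized Gaussians. Given their ends,
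they are independent Gaussian bridges with four unit steps. Put
$\bar R_i=(R_i+R_i')/2$ and $m_i=(v_i+v_i')/2$. Given the ends, all the
vectors $m_i-\bar R_i$ and $w_i-m_i$ are independent centered Gaussians
of variance $1/2$. From now on the points are read modulo $L$.

Given $m=(m_i)$, let $q_m$ be the density of the randomly ordered list of
all $w_k$, and let $q_i$ be that of the list with $w_i$ omitted. I claim
that
\begin{equation}\label{aff}
\Gamma(x,y)\ge\mathbb E\int\Big[\sum_ig_{1/2}(x-m_i)q_i(W)\Big]^{1/2}
\Big[\sum_jg_{1/2}(y-m_j)q_j(W)\Big]^{1/2}dW .
\end{equation}
Let $\widetilde{\mathcal M}(v,v')$ be $\mathcal M$ convolved with $g_1$
in every variable, and let $p_v(W)$ be the average of
$\prod_ig_1(w_i-v_i)$ over the orderings of $v$. Symmetrizing in
$v\leftrightarrow v'$ and using the arithmetic-geometric mean inequality,
\[
O(W',W)=\int\widetilde{\mathcal M}\,p_v(W)p_{v'}(W')
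\ge\int\widetilde{\mathcal M}\,[p_v(W)p_{v'}(W)]^{1/2}[p_v(W')p_{v'}(W')]^{1/2}.
\]
On $\mathbb R^d$ we have
$g_1(w-v)g_1(w-v')=g_2(v-v')\,g_{1/2}(w-\frac{v+v'}2)$. Hence
$p_v(W)p_{v'}(W)$ is a sum of terms $q_m(W)$, one for each pairing of $v$
with $v'$ and each choice of lifts, with positive weights independent of
$W$. Apply the Cauchy-Schwarz inequality to this sum. The weights,
multiplied by $z^N\widetilde{\mathcal M}/(N!Z)$, give the law of $m$. Since
\[
\Gamma(x,y)=\frac1Z\sum_{N\ge1}\frac{z^N}{(N-1)!}\int O\big((y,W),(x,W)\big)\,dW,
\]
we obtain $\Gamma(x,y)\ge\mathbb E\int N[q_m(x,W)q_m(y,W)]^{1/2}dW$.
This is Eq.~(\ref{aff}), because
$Nq_m(x,W)=\sum_ig_{1/2}(x-m_i)q_i(W)$.

The second step bounds the local density, also when the fugacity varies
in space. Replace $z^N$ by $\prod_if(w_i)$, call the partition function
$Z[f]$, and set
\[
\sigma_f(x)=\frac{\delta\ln Z[f]}{\delta f(x)}=\av{A(x)A^\dagger(x)}_f .
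\]
Regard $\sigma_f$ as a periodic function on $\mathbb R^d$. Fix
$\kappa_0\in(0,1)$ with $f_-:=(1-\kappa_0)\min J>1$. I claim that there is
$r_0=r_0(d,J)$ such that, for small $a$ and all $f$ with
$|f/z-1|\le\kappa_0$,
\begin{equation}\label{dens}
\sigma_f\le Ca^{-d},\qquad
\int_{|x-x_0|\le r_0}\sigma_f(x)\,dx\ge ca^{-d}\quad\text{for every }x_0 .
\end{equation}
The upper bound holds because
$\|A(x)\|^2\le\nu\|u_R\|^4=\nu g_{2a^2}(0)^2\le Ca^{-d}$.

For the lower bound use Eq.~(\ref{gauss}) in position space. It holds with
\[
G=\nu^{1/2}U\Delta U,\qquad \Delta=g_2*(\sqrt f\,\xi),
\]
where $\xi$ is complex white noise, $\Delta$ acts by multiplication, and
$U$ is convolution with $g_{a^2}$. Let $\chi$ be a smooth real bump
centered at $x_0$ with $\|\chi\|_2=1$. Moving $\xi$ along $\chi/\sqrt f$
moves $G$ along the Hermitian operator $K=\nu^{1/2}U(g_2*\chi)U$. In
terms of the Fourier coefficients of $\chi$,
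$\|K\|_2^2=\sum_P|\chi_P|^2t_P\|\Phi_P\|_2^2$. We can therefore fix a wide
enough $\chi$ so that $\|K\|_2^2\ge1/f_-+c$ for large $L$.

A smooth, rapidly decaying positive density $p(\zeta)$ satisfies
$\int p\,\partial\bar\partial\ln p=-\int|\partial p|^2/p\le0$. Apply this
to the weight $Fe^{-|\xi|^2}$ along $\chi/\sqrt f$, with the other
coordinates fixed. Write the two inverses in Eq.~(\ref{hess}) as $1-X$
and $1-Y$, where $0\le X\le GG^\dagger$ and $0\le Y\le G^\dagger G$.
Dropping the nonnegative term $\Tr KXKY$ gives
\begin{equation}\label{stab}
\frac1{f_-}\ge\|\chi/\sqrt f\|_2^2\ge\mathrm E_F\,\partial\bar\partial\ln F
\ge\|K\|_2^2-\mathrm E_F\Tr K^2(GG^\dagger+G^\dagger G).
\end{equation}
Since $0\le U\le1$, both $GG^\dagger$ and $G^\dagger G$ are at most
$\nu U|\Delta|^2U$, and $K^2\le\nu U(g_2*\chi^2)U$. Also
$\nu^2g_{2a^2}(R)^2\le Ca^dg_{2a^2}(R)$. The last trace is therefore at
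most $Ca^d\int(g_{2+2a^2}*\chi^2)|\Delta|^2$. The integration by parts in
Eq.~(\ref{parts}), followed by Jensen's inequality, gives
\[
\mathrm E_F|\Delta(R)|^2=\int g_2(R-w)^2f(w)\,dw+\av{\tilde A\tilde A^\dagger}_f
\le C+C(g_2*\sigma_f)(R),
\]
where $\tilde A=\int g_2(R-w)f(w)A(w)\,dw$. For small $a$,
Eq.~(\ref{stab}) now yields
$\int(g_{4+2a^2}*\chi^2)\,\sigma_f\ge ca^{-d}$. The weight here is bounded
and has uniformly small tails. The upper bound on $\sigma_f$ lets us
discard the tails, and Eq.~(\ref{dens}) follows.

The third step shows that holes in the set $\{m_i\}$ are rare. Divide the
torus into cubic cells of side $\delta\in[\delta_0/2,\delta_0]$. The
number $\delta_0\le1$ depends only on $d$ and is fixed in the last step.
On $\mathbb R^d$ put
\[
h_0(x)=\kappa\big(1_{|x|\le r_0}-\kappa'e^{-|x|}\big).
\]
By Eq.~(\ref{dens}) we can fix $\kappa'>0$ so that
$\int h_0(x-x_0)\sigma_f(x)\,dx\ge\kappa ca^{-d}$ for all admissible $f$
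and all $x_0$. The function $g_1*h_0$ is negative for large $|x|$,
because an exponential tail dominates a Gaussian one. So we can fix
$\kappa>0$ small enough that
\[
g_1*h_0\le\tfrac12\,g_{1/2}*1_{[-\delta/2,\delta/2]^d},\qquad
\sum_{j\in\mathbb Z^d}|h_0(x-j\delta)|\le\kappa_0 .
\]

Let $\mathcal C$ be a set of $|\mathcal C|$ cells and $N(\mathcal C)$ the
number of points $m_i$ in their union. Let $h$ be the sum of the
periodized translates of $h_0$ to their centers. Given the ends of the
paths, the mean of $\exp(-1_{\mathcal C}(m_i))$ is at most
\[
1-\tfrac12(g_{1/2}*1_{\mathcal C})(\bar R_i)\le1-(g_1*h)(\bar R_i),
\]
and the right side is the mean of $1-h(w_i)$. By conditional independence,
\[
\mathbb E\,e^{-N(\mathcal C)}\le\frac{Z[z(1-h)]}{Z}
=\exp\Big(-z\int_0^1d\theta\int h\,\sigma_{z(1-\theta h)}\Big)
\le e^{-2c_1a^{-d}|\mathcal C|}
\]
for some $c_1>0$. Call a cell good if it contains at least $c_1a^{-d}$ of
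the $m_i$, and bad otherwise. Markov's inequality gives
\begin{equation}\label{holes}
\mathbb P(\text{all cells of }\mathcal C\text{ are bad})\le\alpha^{|\mathcal C|},
\qquad\alpha=e^{-c_1a^{-d}} .
\end{equation}
Take $a$ so small that $\alpha\le1/16$.

The fourth step shows that $q_i$ and $q_j$ overlap even when $m_i$ and
$m_j$ are far apart. Suppose the cells of $x$ and $y$ have indices
$(0,0)$ and $(s_*,e)$, where $L/8\delta\le s_*\le L/4\delta$,
$e\in\mathbb Z^{d-1}$ and $|e|_\infty\le s_*$. Such pairs $(x,y)$ make up
a fraction of all pairs that is bounded below.

Benjamini, Pemantle and Peres~\cite{BPP} constructed a process on
$\mathbb Z$ with steps $\pm1$ such that, given its past, any prescribed
value $k$ steps later has probability at most $Ck^{-3/4}$. Let
$S_s\in\mathbb Z^{d-1}$, with $S_0=0$, have two independent copies of
this process as its first two coordinates, and zeros in the others. This
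uses $d\ge3$. Define a route through the layers $s=0,\dots,s_*$ of cells
by the transverse indices
\[
e_s=\lfloor se/s_*\rfloor+S_{\min(s,s_*-s)} .
\]
Then $|e_s-e_{s-1}|_\infty\le2$. Let $\Omega$ be the event that every
layer has a good cell. By Eq.~(\ref{holes}), $\mathbb P(\Omega)\to1$ as
$L\to\infty$. On $\Omega$, let $r_s$ be the distance in the maximum norm
from $e_s$ to the nearest good cell of layer $s$.

Fix $m$ in $\Omega$ with both end cells good, and take $m_i$ in the cell
of $x$ and $m_j$ in the cell of $y$. Put $i_0=i$ and $i_{s_*}=j$. In each
other layer choose, by a fixed rule, a point $m_{i_s}$ of a nearest good
cell. The shortest vector $o_s$ from $m_{i_s}$ to $m_{i_{s-1}}$ satisfies
\[
|o_s|\le\sqrt d\,\delta\,(r_s+r_{s-1}+3).
\]
The law $q_i$ is generated by the independent noises $w_k-m_k$, $k\ne i$.
Add $o_s$ to the noise with index $i_s$, for $1\le s\le s_*$. This
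replaces the centers $\{m_k:k\ne i\}$ by $\{m_k:k\ne j\}$, so it turns
$q_i$ into $q_j$ for every route.

Let $\mathcal L$ be the likelihood ratio of the shifted noises, averaged
over routes. It has mean one. Passing from the noises to the randomly
ordered points can only increase the overlap of two laws. With
H\"older's inequality this gives
\begin{equation}\label{second}
\int\sqrt{q_iq_j}\ge\mathrm E\,\mathcal L^{1/2}\ge(\mathrm E\,\mathcal L^2)^{-1/2},
\qquad
\mathrm E\,\mathcal L^2=\mathrm E_{S,S'}
\exp\Big(2\sum_{s=1}^{s_*}1_{i_s=i_s'}\,o_s\cdot o_s'\Big).
\end{equation}
Here $\mathrm E$ averages over the noises, and primes refer to an
independent route. Put $\bar r_s=\max(r_s,r_s')$ and
$D_s=|e_s-e_s'|_\infty$. Since $D_s\le s_*$, this is also the distance on
the torus, and $i_s=i_s'$ forces $D_s\le2\bar r_s$. Hence
\[
\mathrm E\,\mathcal L^2\le\Theta:=\mathrm E_{S,S'}\prod_{s=1}^{s_*}(1+H_s)^{1/2},
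\qquad
H_s=1_{D_s\le2\bar r_s}\Big(e^{4d\delta^2(\bar r_s+\bar r_{s-1}+3)^2}-1\Big).
\]
The quantity $\Theta$ does not depend on $i$ and $j$.

Now average over $m$ with the routes fixed. If $r_s=r\ge1$, then
$(2r-1)^{d-1}\ge r^2$ specified cells of layer $s$ are bad. By
Eq.~(\ref{holes}), the probability that $\Omega$ holds and the
$\bar r_s$ take prescribed values in any set of distinct layers is at
most $\prod_s\pi(\bar r_s)$. Here $\pi(0)=1$, and $\pi(r)=2^{1-r^2}$ for
$r\ge1$. Separate even from odd $s$ by the Cauchy-Schwarz inequality, so
that different factors involve different layers. Expand each product and
use $1_{D\le2r}\le e^{2r-D}$. This gives
\[
\mathbb E\Big[1_\Omega\prod_s(1+H_s)^{1/2}\Big]
\le\prod_s\big(1+\omega e^{-D_s}\big)^{1/2},\qquad
\omega=\sum_{r,r'\ge0}\pi(r)\pi(r')e^{2r}\big(e^{4d\delta^2(r+r'+3)^2}-1\big),
\]
and $\omega\to0$ as $\delta\to0$ by dominated convergence.

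Each time of the process $S$ occurs at most twice along a route.
Therefore $\mathbb E[1_\Omega\Theta]\le\mathrm E_{S,S'}e^{\omega\Sigma}$,
where $\Sigma=\sum_{s\ge0}e^{-|S_s-S_s'|_\infty}$. Given $S'$ and the
past of $S$ up to any time, the part of $\Sigma$ from that time on has
mean at most
\[
C_*=1+C^2\sum_{k\ge1}k^{-3/2}\sum_{x\in\mathbb Z^2}e^{-|x|_\infty}<\infty .
\]
Ordering the times in $\Sigma^p$, as in Khas'minskii's lemma, gives
$\mathrm E_{S,S'}\Sigma^p\le p!\,C_*^p$. Fix $\delta_0$ so that
$\omega C_*\le1/2$. Then $\mathbb E[1_\Omega\Theta]\le2$.

For large $L$, the event that $\Omega$ holds, both end cells are good and
$\Theta\le8$ thus has probability at least $1-1/8-2\alpha-1/4\ge1/2$. On
this event, match $\lceil c_1a^{-d}\rceil$ points in the cell of $x$ with
equally many in the cell of $y$. For these points the factors $g_{1/2}$
in Eq.~(\ref{aff}) are at least $c$. By Eq.~(\ref{second}), each matched
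pair has overlap at least $8^{-1/2}$. The Cauchy-Schwarz inequality then
gives $\Gamma(x,y)\ge ca^{-d}$.

Since $\Gamma\ge0$ everywhere, Eq.~(\ref{zero}) yields
$\av{B_0B_0^\dagger}\ge cVa^{-d}$. Finally, $[B_0,B_0^\dagger]\le1$, and
$\av N=z\int\sigma_z\le CVa^{-d}$ by Eq.~(\ref{dens}). This proves (IV).

In summary, the ideal process can be realized with ordinary antisymmetric
wave functions in any dimension, and it joins the two statistics
continuously. Entanglement in the thermal state of one pair is necessary
for condensation. Gaussian pairs are exactly of Fermi type for
$\eta\le1$, and for $d\ge3$ they condense at every density when $\eta$ is
large enough. The state (\ref{state}) contains no force between pairs and
is not claimed to be the Gibbs state of an interacting atomic gas. The
proof gives no useful numerical value for $\eta_0$, so the precise phase
boundary between $\eta=1$ and $\eta_0$ remains open.

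\end{document}
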